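\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\phi}{\varphi}
\newcommand{\sub}{\subseteq}
\newcommand{\NExt}{\mathsf{NExt}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\inp}{\mathrm{in}}

\title{Which Lattices are Lattices of Tense Logics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

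\begin{abstract}
The extensions of a tense logic $L$ form a lattice $\NExt(L)$. We determine all such lattices up to isomorphism, and also all those for which $L$ is finitely axiomatizable. A lattice is of the form $\NExt(L)$ if and only if it is distributive and algebraic, it has countably many compact elements, its top is compact, and any two compact elements whose join is the top have a compact meet. The logic can be chosen finitely axiomatizable if and only if these conditions hold effectively. In both cases $L$ can be taken above $\mathsf{K4}_t$. Above $\mathsf{S4}_t$, the same conditions characterize the intervals whose top is the logic of the two-element chain. As a consequence, we solve the Birkhoff--Maltsev problem for congruence-distributive varieties of finite type, and for the finitely based ones among them.
\end{abstract}

\section{Introduction}

The normal extensions of a modal or tense logic $L$ form a complete lattice $\NExt(L)$, and many classical questions about logics concern its shape. Blok \cite{Blok} showed that a tabular modal logic can have continuum many immediate predecessors. Rautenberg \cite{Rau} and Kracht \cite{Kra} studied the splittings and the upper part of lattices of tense logics. Chen and Ma \cite{CM} found continuum many coatoms in $\NExt(\mathsf K_t)$. Answering a question of Rautenberg, Chen \cite{Chen} proved that $\mathsf{S4}_t$ has continuum many pretabular extensions, and that every countable cardinal is the number of pretabular extensions of some logic above $\mathsf{S4}_t$. Aguilera, Bezhanishvili and Takahashi \cite{ABT} showed that no other cardinal occurs. For incompleteness and undecidability in these lattices, see \cite{Chen2,CT}.

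Behind these results lies the question of which lattices occur at all. For arbitrary equational theories this is the Birkhoff--Maltsev problem. Lampe \cite{Lam} showed that not every algebraic lattice with a compact top is the lattice of extensions of an equational theory. Je\v zek, Pudl\'ak and T\r uma \cite{JPT} represented the completely distributive ones, using languages that are in general infinite.

The aim of this paper is to answer the question for tense logics. Here the language is finite, and this imposes an additional restriction.

\begin{definition}
A lattice $D$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $D$ is distributive and algebraic, with countably many compact elements;
\item[(A2)] the top $1$ is compact;
\item[(A3)] if $a,b$ are compact and $a\vee b=1$, then $a\wedge b$ is compact.
\end{enumerate}
It is \emph{effectively admissible} if, moreover, its compact elements have an enumeration $(a_i)_{i\in\N}$, possibly with repetitions, such that
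\begin{enumerate}
\item[(E1)] the relation $a_i\leq\bigvee_{j\in J}a_j$, for $J$ finite, is recursively enumerable (r.e.);
\item[(E2)] an index of $a_i\wedge a_j$ can be computed from $i,j$ whenever $a_i\vee a_j=1$.
\end{enumerate}
\end{definition}

Let $\C_n$ be the reflexive $n$-element chain. For a variety $\V$, let $\Eq(\V)$ be the lattice of equational theories extending that of $\V$. It is dual to the lattice of subvarieties of $\V$.

\begin{theorem}\label{thm:A}
For a lattice $D$, the following are equivalent:
\begin{enumerate}[(1)]
\item $D$ is admissible;
\item $D\cong\NExt(L)$ for some tense logic $L$;
\item $D\cong\NExt(L)$ for some $L\supseteq\mathsf{K4}_t$ all of whose extensions are Kripke complete;
\item $D$ is isomorphic to an interval $[L,\Log(\C_2)]$ with $L\supseteq\mathsf{S4}_t$;
\item $D\cong\Eq(\V)$ for some congruence-distributive variety $\V$ of finite type.
\end{enumerate}
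\end{theorem}

\begin{theorem}\label{thm:B}
The five conditions remain equivalent if $D$ is required to be effectively admissible in (1), and $L$ and $\V$ are required to be finitely axiomatizable in (2)--(5). The same holds with ``recursively'' in place of ``finitely''.
\end{theorem}

In particular, every recursively axiomatizable tense logic has the same lattice of extensions as a finitely axiomatizable one. This is an equational counterpart of Hanf's theorem on Lindenbaum algebras of first-order theories \cite{Hanf}.

The representation has three steps. First, we realize an admissible lattice by the open invariant sets of a subshift. We use inverse limits of finite graphs, as in \cite{GM}, and label them by compact elements, in the spirit of the representations of countable distributive semilattices in \cite{GW}.

Second, in the effective case, we pass to a subshift of finite type over a finitely presented group. Simulation theorems such as Hochman's \cite{Hoch} do not control the subsystems that the simulation creates. Durand and Romashchenko \cite{DR} obtained this control for minimal subshifts. We deduce the general case from their theorem, by computing in a finite simple group \cite{MR,Bar} and masking intermediate values in a way suggested by Kilian's randomization \cite{Kil}.

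Third, we code configurations by frames of depth $2$. This step develops the umbrellas of Chen \cite{Chen} and uses the generalized Jankov formulas introduced there. We need, and obtain, a description of all rooted frames of the resulting logics.

Section 2 fixes notation and states the results we quote. Section 3 proves that the conditions are necessary. Sections 4, 5 and 6 carry out the three steps. Section 7 proves the two theorems and applies them to pretabular, bi-intuitionistic and unimodal logics. Section 8 lists some remaining questions.

\section{Preliminaries}

We follow the notation of \cite{Chen}. A \emph{tense logic} is a normal bimodal logic containing $p\to\Box\blacklozenge p$ and $p\to\blacksquare\Diamond p$. The lattice $\NExt(L)$ includes the inconsistent logic. It is isomorphic to $\Eq(\V)$ for the congruence-distributive variety $\V$ of $L$-algebras, and its compact elements are the logics $L\oplus\phi$.

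In a language with finitely many diamonds, put $\Delta\phi=\phi\vee\bigvee_i\Diamond_i\phi$ and $\nabla\phi=\neg\Delta\neg\phi$. Let $\mathbf{bz}_n$ be $\Delta^{n+1}p\to\Delta^np$. The logic $\mathsf{S4BP}^{2,\omega}_{2,3}$ is the tense logic of preorders of depth at most $2$, forth-width at most $2$ and back-width at most $3$.

In a frame $(W,R)$, the \emph{$k$-ball} about $u$ consists of the points reachable from $u$ in at most $k$ steps of $R\cup\breve R$. A frame is \emph{rooted} if it is connected. A map $f$ from $(W,R)$ to $(W',S)$ is a \emph{t-morphism} if $f[R[u]]=S[f(u)]$ and $f[\breve R[u]]=\breve S[f(u)]$ for all $u$. A \emph{$k$-t-morphism} at $u$ is a map on the $k$-ball about $u$ which satisfies these equations on the $(k-1)$-ball. Let $\mathbf{alt}$ be the standard formula expressing that every point has at most four successors and at most four predecessors.

\begin{fact}\label{fact}
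\begin{enumerate}[(1)]
\item Every tense logic containing $\mathbf{alt}$ is Kripke complete \cite{MC}; see also \cite[Section 3]{Chen}.
\item Let $\F\models\mathbf{alt}$, $v\in\F$ and $k\geq1$. There is a formula $\mathcal J^k(\F,v)$ which is satisfiable at a point $u$ of a frame if and only if some $k$-t-morphism at $u$ into $\F$ sends $u$ to $v$ \cite[Section 3]{Chen}.
\item Every extension of $\mathsf{S4}_t$ either contains $\mathsf{S5}_t$ or is contained in $\Log(\C_2)$ \cite{Kra}.
\end{enumerate}
\end{fact}

By (3), the interval in Theorem~\ref{thm:A}(4) is all of $\NExt(L)$ apart from a chain of extensions of $\mathsf{S5}_t$.

Let $G$ be a finitely generated group and $\Sigma$ a finite set. The group acts on the compact space $\Sigma^G$ by $(gy)(h)=y(hg)$. A \emph{$G$-subshift} is a closed invariant set $Y\sub\Sigma^G$. We write $\Op(Y)$ for the lattice of its relatively open invariant subsets. We call $Y$
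\begin{itemize}
\item \emph{minimal}, if $|\Op(Y)|=2$;
\item \emph{of finite type} (an \emph{SFT}), if it is defined by finitely many forbidden finite patterns;
\item \emph{effective} (for $G=\Z^d$), if it is defined by an r.e.\ set of forbidden finite patterns;
\item \emph{generically free}, if the \emph{free} points, that is, those with trivial stabilizer, are dense in every subshift contained in $Y$.
\end{itemize}
The following result is needed only for Theorem~\ref{thm:B}.

\begin{theorem}[Durand and Romashchenko \cite{DR}]\label{thm:DR}
For every minimal effective $\Z^d$-subshift $M$ there are a minimal $\Z^{d+1}$-SFT $N$ and a letter-to-letter map $\pi$ such that $\pi[N]$ consists exactly of the points of $M$, repeated constantly in the last direction.
\end{theorem}

\section{Necessary conditions}

\begin{lemma}\label{lem:CD}
Let $\V$ be a congruence-distributive variety of finite type. Then $\Eq(\V)$ is admissible. If $\V$ is recursively axiomatizable, then $\Eq(\V)$ is effectively admissible.
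\end{lemma}
\begin{proof}
Conditions (A1), (A2) and (E1) are standard, since $\Eq(\V)$ is the lattice of fully invariant congruences of the countably generated free algebra. Let $\V_0,\V_1$ be subvarieties with trivial intersection, defined within $\V$ by finite sets $E_0,E_1$ of identities.

In the free $\V$-algebra on $x,y$, let $\psi_j$ be the least congruence with quotient in $\V_j$, and let $\gamma$ be the congruence generated by $(x,y)$. Then $\psi_0\vee\psi_1$ is total, so $\gamma=(\gamma\wedge\psi_0)\vee(\gamma\wedge\psi_1)$. Hence there are binary terms $x=t_0,\dots,t_k=y$ such that $\V\models t_i(x,x)\approx x$, and $\V_j\models t_i\approx t_{i+1}$ whenever $i\equiv j\pmod 2$. In any algebra of $\V$ define
\[
a\mathrel{\theta_j}b\iff t_i(a,b)=t_{i+1}(a,b)\text{ for all }i<k\text{ with }i\not\equiv j\pmod2.
\]
Then $\theta_0\cap\theta_1$ is equality. Let $\chi$ say that, for $j=0,1$, the relation $\theta_j$ is a congruence and $E_j$ holds modulo $\theta_j$. As the type is finite, $\chi$ is a finite conjunction of quasi-identities.

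In a member of $\V_j$, the relation $\theta_j$ is equality and $\theta_{1-j}$ is total, so $\chi$ holds. The subdirectly irreducible members of $\V_0\vee\V_1$ lie in $\V_0\cup\V_1$ \cite{Jon}, so $\V_0\vee\V_1\models\chi$. Conversely, an algebra $A\in\V$ satisfying $\chi$ embeds in $A/\theta_0\times A/\theta_1$ and thus lies in $\V_0\vee\V_1$.

By compactness, $\chi$ follows from finitely many identities true in both $\V_0$ and $\V_1$. These define $\V_0\vee\V_1$ within $\V$, which proves (A3). If $\V$ is recursively axiomatizable, the terms and these identities can be found by searching through proofs. This gives (E2).
\end{proof}

\begin{lemma}\label{lem:interval}
Let $L\sub L_0$ be normal logics with finitely many modalities. Suppose that $L_0$ is finitely axiomatizable and $\mathbf{bz}_n\in L_0$. Then $[L,L_0]$ is admissible. It is effectively admissible if $L$ is recursively axiomatizable.
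\end{lemma}
\begin{proof}
The compact elements are the logics $L\oplus\phi$ with $\phi\in L_0$, so only (A3) and (E2) need proof. Let $L\oplus\phi_0\oplus\phi_1=L_0$, where $\phi_0,\phi_1$ have no common variable. There are $m\geq n$ and a conjunction $\psi$ of substitution instances of $\phi_0,\phi_1$ with $\nabla^m\psi\to\mathbf{bz}_n\in L$. In the effective case they can be found by search. Put
\[
L'=L\oplus(\nabla^{m+1}\phi_0\vee\nabla^{m+1}\phi_1).
\]
We show that $L'=(L\oplus\phi_0)\cap(L\oplus\phi_1)$. The inclusion $\sub$ is clear.

In the canonical model of $L'$, let $U_j$ be the set of points refuting an instance of $\phi_j$. No point reaches both $U_0$ and $U_1$ within $m+1$ steps. Call a point \emph{near} $U_j$ if it reaches $U_j$ within $m$ steps. A point near neither set satisfies all instances of $\mathbf{bz}_n$. Everything it reaches is therefore reached within $n$ steps, so it reaches neither set.

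Suppose that a successor of $w$ is near $U_j$. Then $w$ reaches $U_j$ within $m+1$ steps. So $w$ is not near $U_{1-j}$, and it must be near $U_j$. By induction, every point reaching $U_j$ is near $U_j$. Thus no point reaches both sets, and every point contains $L\oplus\phi_0$ or $L\oplus\phi_1$. This proves $\supseteq$.
\end{proof}

\begin{example}
Take the ordinal $\omega+1$ and identify its top with the bottom of a four-element Boolean lattice. The result is countable and satisfies (A1) and (A2). Its two coatoms are compact, but their meet is not. So it is not the lattice of extensions of any normal logic with finitely many modalities.
\end{example}

\section{Admissible lattices and subshifts}

In this section we prove the following theorem.

\begin{theorem}\label{thm:shift}
For every nontrivial admissible lattice $D$ there is a subshift $X\sub2^\Z$ without periodic points such that $\Op(X)\cong D$. If $D$ is effectively admissible, then $X$ can be chosen effective.
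\end{theorem}

Let $P$ be the set of meet-irreducible elements of $D$ other than $1$. They are prime, and every element is a meet of them. Identifying $a$ with $\{y\in P:a\not\leq y\}$, we regard $D$ as a topology on $P$. The compact elements are the compact open sets, and they form a base. In the effective case they are given by indices, and indices of finite unions can be found using (E1).

\begin{definition}
A \emph{labelled graph} $\Gr$ is a finite directed multigraph with a compact open set $\lambda(e)\sub P$ attached to each edge $e$. For a set $J$ of edges, let $\lambda(J)=\bigcup_{e\in J}\lambda(e)$. For $y\in P$, let $\Gr^y$ consist of the edges $e$ with $y\in\lambda(e)$ and their endpoints. We call $\Gr$ \emph{good} if every $\Gr^y$ is strongly connected and has a vertex with at least two outgoing edges.

A \emph{refinement} is a homomorphism $\rho:\Gr'\to\Gr$ of good graphs which is injective on bi-infinite paths and satisfies $\lambda(\rho^{-1}[e])=\lambda(e)$ for every edge $e$.
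\end{definition}

Refinements compose. We need two kinds, and (A3) is used only for the first.

\begin{lemma}\label{lem:line}
Let $\Gr$ be good, with edge set $E$. Let $\Gr'$ have vertex set $E$ and an edge $(e,f)$ from $e$ to $f$ for each path $ef$ of $\Gr$. Then $\Gr'$ can be labelled so that $(e,f)\mapsto e$ is a refinement. In the effective case the labels can be computed.
\end{lemma}
\begin{proof}
We seek compact open sets $\mu(e,f)\sub\lambda(e)\cap\lambda(f)$ such that
\begin{enumerate}[(a)]
\item $\lambda(e)\sub\bigcup_f\mu(e,f)$ for every $e\in E$;
\item $\lambda(I)\cap\lambda(E\setminus I)\sub\bigcup\{\mu(e,f):e\in I,\ f\notin I\}$ for every $I\sub E$;
\item $P\sub\bigcup\{\mu(e,f)\cap\mu(e,f'):f\neq f'\}$.
\end{enumerate}
Since $\Gr$ is good, these inclusions hold for the open sets $\lambda(e)\cap\lambda(f)$. Each left-hand side is compact; in (b) this follows from (A3), since $\lambda(E)=P$. Each right-hand side preserves directed unions. Hence the inclusions hold for sufficiently large compact open subsets.

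By (a), the vertices of $(\Gr')^y$ are exactly the edges of $\Gr^y$. By (b), every nonempty proper set of these vertices has an edge leaving it. With (c), this shows that $\Gr'$ is good. The map is bijective on bi-infinite paths, and (a) gives the condition on labels.

In the effective case, (E2) computes the left-hand sides of (b). Condition (c) is witnessed by compact open subsets of the intersections. So all conditions are r.e., and a solution can be found by search.
\end{proof}

\begin{lemma}\label{lem:ear}
Let $\Gr$ be good, $e$ an edge, $J$ a set of edges and $b$ a compact open set, with $b\sub\lambda(e)\sub\lambda(J)$. There is a refinement $\Gr'\to\Gr$, obtained by replacing $e$ with finitely many parallel paths of length at least $2$, called \emph{ears}, such that the image of each ear contains an edge of $J$, and $b$ is a union of labels of $\Gr'$. In the effective case it can be computed.
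\end{lemma}
\begin{proof}
Call a closed path a \emph{return} if it begins with $e$ and does not use $e$ again. Let $y\in\lambda(e)$. Every edge of $\Gr^y$ lies on a return in $\Gr^y$. A shortest return is a simple cycle and so misses an edge of $\Gr^y$. Hence $\Gr^y$ contains two different returns, as well as a return meeting $J$.

Choose a compact open neighbourhood of $y$ contained in all labels on these three returns, and contained in $b$ if $y\in b$. By compactness of $b$ and $\lambda(e)$, we get compact open sets $c_i$ and returns $\alpha_i,\beta_i,\gamma_i$, for $1\leq i\leq k$, such that:
\begin{itemize}
\item $\alpha_i\neq\beta_i$, and $\gamma_i$ meets $J$;
\item $c_i$ is contained in every label on $\alpha_i,\beta_i,\gamma_i$;
\item $\lambda(e)$ is the union of all the $c_i$, and $b$ is the union of some of them.
\end{itemize}
We allow $k=0$ if $\lambda(e)$ is empty. In the effective case such data can be found by search.

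Put $r=k+4$ and consider the following words, whose letters are returns:
\[
m_i=\beta_i\alpha_i^{\,i+2}\beta_i,\qquad u_i=m_i\gamma_i(\alpha_i\beta_i)^r.
\]
The only maximal run of at least three equal letters in $u_i$ is $\alpha_i^{\,i+2}$. Hence $m_j$ occurs in $u_i$ only if $j=i$, and then only as a prefix.

Replace $e$ by $k$ new paths with the same endpoints. Map the $i$th onto the path $u_ie$ and give all its edges the label $c_i$. The condition on labels holds. Each $\Gr^y$ is either unchanged or has $e$ replaced by at least one ear, so $\Gr'$ is good.

Suppose two bi-infinite paths of $\Gr'$ have the same image. In both, every occurrence of $e$ in the image is covered by an ear. Take an ear of the first path, and the occurrence of $e$ following its first $r$ returns. This ear has at least $r$ returns on each side of that position. The ear of the second path covering the same position has at least $2r$ returns, hence at least $r$ on one side. So the two ears share $r$ consecutive returns.

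It follows that the first $r$ returns of one ear lie within the other. They include its prefix $m_j$, so the two ears are the same and occur at the same position. By symmetry, the two paths have the same ears at the same positions. All other edges are mapped identically, so the paths are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Let $\Gr_0$ have one vertex and two edges $0,1$, both labelled $P$. Enumerate the compact open sets as $(a_n)$. A \emph{task} is a pair $(e,J)$ of an edge and a set of edges of some $\Gr_m$ such that $\lambda(e)\sub\lambda(J)$. We obtain a refinement $\Gr_{n+1}\to\Gr_n$ in three steps.
\begin{enumerate}[(i)]
\item Apply Lemma~\ref{lem:line}.
\item In the resulting graph, write $a_n=\bigcup_eb_e$ with compact open $b_e\sub\lambda(e)$. Apply Lemma~\ref{lem:ear} to each of its edges $e$ in turn, with $J=\{e\}$ and $b=b_e$.
\item Treat each task $(e,J)$ of $\Gr_0,\dots,\Gr_n$ as follows. List the edges now lying over $e$, and apply Lemma~\ref{lem:ear} to each in turn, with the set of edges over $J$ and with $b=\varnothing$.
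\end{enumerate}
In the effective case, step (iii) treats only those tasks whose defining inclusion has been enumerated within $n$ steps. Every task is still treated eventually, and the sequence is computable.

Let $X$ be the set of $x\in2^\Z$ which lift to a bi-infinite path $x^n$ of $\Gr_n$ for every $n$. It is a subshift, and it is effective if the sequence is computable. The lift $x^n$ is unique and depends continuously on $x$. By (ii), every closed path of $\Gr_n$ has length at least $2^n$. A periodic point would have lifts of the same period, so there is none.

For an edge $e$ of $\Gr_n$, let $\langle e\rangle=\{x\in X:x^n\text{ uses }e\}$. This is the union of the translates of a clopen set, so it is a compact element of $\Op(X)$. By (i), the edge $x^n(0)$ determines $x(0),\dots,x(n)$. Hence every member of $\Op(X)$ is a union of sets $\langle e\rangle$. By (ii), every member of $D$ is a union of sets $\lambda(e)$.

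\medskip\noindent\textbf{Claim.} For $e$ and $J$ in $\Gr_n$, we have $\lambda(e)\sub\lambda(J)$ if and only if $\langle e\rangle\sub\bigcup_{f\in J}\langle f\rangle$.

\smallskip
Once the task $(e,J)$ has been treated, every edge over $e$ lies on an ear containing an edge over $J$. This proves one direction. Conversely, let $y\in\lambda(e)\setminus\lambda(J)$. For each $m\geq n$, the graph $\Gr_m^y$ has a bi-infinite path with an edge over $e$ at position $0$. The images of these paths lie in $\Gr_n^y$. Any accumulation point of the images uses $e$, avoids $J$, and lifts to every $\Gr_m$. It gives a point of $\langle e\rangle\setminus\bigcup_{f\in J}\langle f\rangle$.\hfill$\dashv$

\medskip
Both $\lambda(e)$ and $\langle e\rangle$ are the unions of the corresponding sets for the edges over $e$ in any later graph. So the claim extends to finitely many edges from different graphs, and then by compactness to arbitrary sets of edges. Thus $\bigcup_{e\in J}\lambda(e)\mapsto\bigcup_{e\in J}\langle e\rangle$ is a well-defined isomorphism from $D$ onto $\Op(X)$.
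\end{proof}

\section{From effective subshifts to subshifts of finite type}

This section supplies the finite presentation needed for Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:SFT}
For every effective subshift $\varnothing\neq X\subsetneq2^\Z$ there are an infinite finitely presented group $G$ and a generically free $G$-SFT $Y$ such that $\Op(Y)\cong\Op(X)$.
\end{theorem}

We express membership in $X$ by infinitely many group equations, and use a minimal SFT to lay these equations out on a grid. Limit configurations will also contain unknowns of infinite index, whose values might produce unwanted subshifts. We prevent this by giving the equations enough symmetry that these values carry no information.

\subsection{Connections}

Let $\Gamma=A_5$ and fix $\delta\in\Gamma\setminus\{1\}$. For sets $S\sub I$ and $\gamma\in\Gamma$, let $\gamma_S\in\Gamma^I$ be equal to $\gamma$ on $S$ and to $1$ elsewhere. Then
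\begin{equation}\label{eq:comm}
[\gamma_S,\gamma'_{S'}]=[\gamma,\gamma']_{S\cap S'},\qquad
\gamma_{S\setminus S'}=\gamma_S(\gamma_{S\cap S'})^{-1}.
\end{equation}
Let $\Lambda=\Gamma^\Z\rtimes\langle s\rangle$, where conjugation by $s$ is the shift. Consider the finite alphabet $\mathcal A=\Gamma\cup\{s,a\}$. For $x\in2^\Z$, let $h_x$ be the homomorphism from the free group on $\mathcal A$ to $\Lambda$ given by
\[
\gamma\mapsto\gamma_\Z,\qquad s\mapsto s,\qquad a\mapsto\delta_{\{t:\,x(t)=1\}}.
\]
The group $\Gamma$ is generated by the conjugates of $\delta$, and also by its commutators. So by \eqref{eq:comm}, from a binary word $u$ we can compute a group word $w$ such that, for all $x$, we have $h_x(w)=\delta_S$, where $S$ is the set of positions at which $u$ occurs in $x$. Applying this to the forbidden words of $X$, we get a computable sequence $(w_n)$ with
\[
x\in X\iff h_x(w_n)=1\text{ for all }n.
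\]
The exponent sum of $s$ in each $w_n$ is $0$.

We now build a simplicial $2$-complex $K$ with an integer $1$-cocycle $\tau$. Let $B$ be a bouquet of oriented $3$-cycles, one for each letter of $\mathcal A$. Let $\tau$ be $1$ on the first edge of the cycle $s$, and $0$ on the other edges. Triangulate $B\times[0,\infty)$ by dividing each unit square along a diagonal, and pull $\tau$ back along the projection to $B$. Identify $B$ with $B\times\{0\}$.

For each $n$, let $(z_i)_{i\in\Z/m}$ be the closed edge path spelling $w_n$ in $B\times\{n\}$. Attach a disc along it as follows. Triangulate the cylinder with vertices $(\Z/m)\times\{0,\dots,m\}$ using parallel diagonals, identify $(i,m)$ with $z_i$, and cone off the other end. Since $\tau$ sums to $0$ along the path, there is $\eta:\Z/m\to[-m,m]\cap\Z$ with $\tau(z_iz_{i+1})=\eta(i+1)-\eta(i)$. Assign to $(i,j)$ the integer in $[-j,j]$ nearest to $\eta(i)$, and assign $0$ to the apex. Extend $\tau$ by taking differences.

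The resulting complex $K$ is connected, each of its edges lies in a triangle, and $|\tau|\leq2$. It is locally finite, and we can compute $\tau$ and the list of triangles at any vertex. The map $\pi_1(B)\to\pi_1(K)$ is onto, and its kernel is the normal closure of the $w_n$.

\begin{definition}
A \emph{connection} on a subcomplex of $K$ assigns to each oriented edge $uv$ an element $\omega(uv)\in\Gamma^\Z s^{\tau(uv)}$, so that $\omega(vu)=\omega(uv)^{-1}$, and $\omega(uv)\omega(vw)=\omega(uw)$ for each triangle $uvw$. An \emph{$x$-connection} is a connection on $K$ which assigns $h_x(b)$ to the first edge of each cycle $b$ of $B$, and $1$ to the other edges of $B$.

A \emph{gauge} is a map $g$ from vertices to $\Gamma^\Z$. It acts on connections by $\omega^g(uv)=g(u)^{-1}\omega(uv)g(v)$.
\end{definition}

\begin{lemma}\label{lem:conn}
\begin{enumerate}[(1)]
\item An $x$-connection exists if and only if $x\in X$.
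\item The gauges that are trivial on $B$ act transitively on the $x$-connections.
\item Gauges act transitively on the connections on a union of at most two triangles.
\end{enumerate}
\end{lemma}
\begin{proof}
The product $\omega(\alpha)$ along an edge path $\alpha$ depends only on the homotopy class of $\alpha$. So an $x$-connection forces $h_x(w_n)=1$ for all $n$.

Conversely, let $x\in X$, so that $h_x$ factors through $\pi_1(K)$. Choose a spanning tree containing all edges of $B$ except the first edges of the cycles. Assign to each edge the image under $h_x$ of the loop it determines. This gives an $x$-connection, except that the exponents of $s$ may form another cocycle $\tau'$. Since $\tau'=\tau$ on $B$, there is an integer function $d$ vanishing on $B$ with $\tau(uv)-\tau'(uv)=d(v)-d(u)$. Replacing $\omega(uv)$ by $s^{-d(u)}\omega(uv)s^{d(v)}$ proves (1).

For (2), let $\omega,\omega'$ be $x$-connections. They agree on all loops at the base point of $B$. So $g(v)=\omega(\alpha)^{-1}\omega'(\alpha)$ is independent of the path $\alpha$ from the base point to $v$. This is a gauge, it is trivial on $B$, and $\omega^g=\omega'$. The same formula proves (3), since each component of a union of two triangles is simply connected.
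\end{proof}

\subsection{A minimal subshift describing the complex}

Enumerate the ordered triangles of $K$ computably and without repetition as $\Delta_i=(u_i^0,u_i^1,u_i^2)$, $i\in\N$. The \emph{type} $\tp(i_1,\dots,i_r)$ records the parity of each index, the values of $\tau$ on the sides of each triangle, which of the listed vertices are equal to each other, and which are equal to which vertices of $B$. For each $r$ there are finitely many types.

For $p\in\Z$, let $\nu(p)$ be the exponent of $2$ in $3p+1$. Every interval of length $2^k$ contains exactly one $p$ with $\nu(p)\geq k$. Translating the interval by multiples of $2^k$ leaves the other values unchanged, and lets the exceptional value be any number $\geq k$. The sequence $\nu\bmod2$ is not periodic: if $2^k$ is the largest power of $2$ dividing $d$ and $\nu(p)=k+1$, then $\nu(p+d)=k$.

Let $M$ be the $\Z^3$-orbit closure of
\[
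c(p,q,t)=\tp(\nu(p),\nu(q),\nu(t)).
\]

\begin{lemma}\label{lem:M}
$M$ is minimal and effective, and all its points are free.
\end{lemma}
\begin{proof}
Each finite pattern of $c$ recurs along a coset of some $(2^k\Z)^3$, so $M$ is minimal. The parities show that $c$ is free. In a minimal $\Z^3$-subshift all points have the same stabilizer, so all points are free.

We show that the set of patterns of $c$ is decidable. Let $\mathcal T_k$ be the set of types of tuples of length at most $3$ with all entries $\geq k$. These finite sets decrease, so they are equal to a fixed $\mathcal T$ for all $k\geq k_0$. The algorithm is given $k_0$ and $\mathcal T$.

Let $k\geq k_0$. The patterns of $c$ on cubes of side $2^k$ can be computed from the set of types $\tp(0,\dots,k-1,i,j,l)$ with $i,j,l\geq k$. Call two indices adjacent if their triangles meet, and let $I=\{0,\dots,k-1\}$. Those of $i,j,l$ which are connected to $I$ within $I\cup\{i,j,l\}$ lie at distance at most $3$ from $I$, and so range over a computable finite set. The others form a tuple with type in $\mathcal T$. Replacing it by any tuple of the same type at distance greater than $4$ from $I$ does not change the combined type. For each member of $\mathcal T$ such a tuple exists and can be found by search. Hence the required set of types is computable.
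\end{proof}

Let $N$ and $\pi$ be given by Theorem~\ref{thm:DR}, and regard $\pi(m)$ as a point of $M$. Call $m\in N$ \emph{regular} if $\pi(m)$ is a translate of $c$. The regular points are dense, since $N$ is minimal.

For regular $m$, each position on each of the first three axes names a triangle of $K$. For any $m$, the symbol $\pi(m)(p,q,t)$ describes three abstract triangles and their overlaps. The part of this description concerning only some of $p,q,t$ is independent of the remaining coordinates, because this is so for $c$.

\subsection{The subshift of finite type}

Let $Y_0$ consist of the triples $(m,(\xi_p)_{p\in\Z},(\zeta_q)_{q\in\Z})$ with $m\in N$ such that, for all $p,q$:
\begin{enumerate}
\item[(Y1)] $\xi_p$ and $\zeta_q$ are connections on the abstract triangles at position $p$ of the first axis and position $q$ of the second axis;
\item[(Y2)] they agree on the edges which these triangles share;
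\item[(Y3)] on edges of $B$, they take the values prescribed for an $x$-connection, for some $x\in2^\Z$.
\end{enumerate}
A connection on a triangle is given by six elements of $\Gamma^\Z$, since the exponents of $s$ are recorded in $m$. At $(p,q,t,r)\in\Z^4$ we write the symbol of $m$ and the $t$th coordinates of $\xi_p$ and $\zeta_q$. As $|\tau|\leq2$, all conditions are local. So $Y_0$ is a $\Z^4$-SFT.

If $m$ is regular, every triangle occurs on both axes. By (Y2), all occurrences of an edge then carry the same value. So the points over $m$ correspond homeomorphically to the $x$-connections with $x\in X$.

\begin{lemma}\label{lem:approx}
There is a continuous surjection $\inp:Y_0\to X$ which sends a point given by an $x$-connection to $x$. Every $y\in Y_0$ is a limit of points $y_n$ lying over regular points and satisfying $\inp(y_n)=\inp(y)$.
\end{lemma}
\begin{proof}
Let $y=(m,\xi,\zeta)$ and choose regular $m_n\to m$. Passing to a subsequence, assume that for each position on the first two axes, the index of the triangle named by $m_n$ converges in $\N\cup\{\infty\}$. By the properties of $\nu$, on each axis every finite index occurs as a limit, and at most one position has limit $\infty$.

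By (Y1)--(Y3), the positions with finite limits define an $x$-connection $\omega$. Then $x\in X$ by Lemma~\ref{lem:conn}(1). Put $\inp(y)=x$. We can read $x$ from any triangle containing the first edge of the cycle $a$. These triangles are recognized by their types and occur with bounded gaps. So $\inp$ is well defined and continuous. It is onto by Lemma~\ref{lem:conn}(1).

Let $K_n$ be the union of the at most two triangles named by $m_n$ at the positions with limit $\infty$. By local finiteness, $K_n$ eventually avoids any given finite set of vertices, and in particular $B$. For large $n$, their joint type is the one shown by $m$. So the values of $y$ at these positions form a connection on $K_n$. By Lemma~\ref{lem:conn}(3), it is the restriction of $\omega^{g_n}$ for a gauge $g_n$ supported on $K_n$.

Let $y_n$ be the point over $m_n$ given by the $x$-connection $\omega^{g_n}$. At each position on the two axes, its connection is eventually equal to that of $y$. Hence $y_n\to y$.
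\end{proof}

We next define finitely many automorphisms of $Y_0$, all fixing $m$.
\begin{itemize}
\item $\theta$ shifts all $\xi_p,\zeta_q$ by one step in $t$.
\item For $\gamma\in\Gamma$, the map $\kappa_\gamma$ applies a gauge $g$ to all $\xi_p,\zeta_q$. Here $g(u)(t)=\gamma$ if $u\notin B$ and $u$ is the first vertex of the triangle at position $t$ of the third axis. Otherwise $g(u)(t)=1$.
\item $\kappa'_\gamma$ is defined likewise, with $g(u)(t)=\gamma$ if $u\notin B$ and the triangle at position $t$ has even parity.
\end{itemize}
The symbol $\pi(m)(p,q,t)$ determines $g(u)(t)$ for the vertices of the triangles at $p$ and $q$, consistently on shared vertices. So these maps preserve (Y1)--(Y3). They are invertible, are given by local rules, and commute with $\Z^4$. The maps $\kappa_\gamma,\kappa'_\gamma$ preserve $\inp$, while $\theta$ shifts it. Let $F$ be the free group on the symbols $\theta,\kappa_\gamma,\kappa'_\gamma$. Then $\Z^4\times F$ acts on $Y_0$.

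\begin{lemma}\label{lem:inv}
The closed $(\Z^4\times F)$-invariant subsets of $Y_0$ are exactly the sets $\inp^{-1}[X']$, where $X'\sub X$ is a subshift.
\end{lemma}
\begin{proof}
These sets are clearly closed and invariant. Conversely, let $W$ be closed and invariant. Then $\inp[W]$ is a subshift. Fix $x\in\inp[W]$ and put $W_x=W\cap\inp^{-1}[x]$. We must show that $W_x=\inp^{-1}[x]$.

The compact set $W_x$ is invariant under the shifts in directions $1,2,4$, and under the shift in direction $3$ composed with $\theta^{-1}$. Its projection to $N$ is therefore a nonempty subshift, and so equals $N$.

Fix a regular $m$. The gauges trivial on $B$ form the compact group $\Gamma^I$, where $I$ is the set of pairs $(u,t)$ with $u$ a vertex outside $B$ and $t\in\Z$. On the $x$-connections over $m$, the maps $\theta^k\kappa_\gamma\theta^{-k}$ and $\theta^k\kappa'_\gamma\theta^{-k}$ act as the gauges $\gamma_S$, where $S$ ranges over the sets
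\[
\{(u,t)\in I:u=u^0_{\nu(t+k)}\},\qquad\{(u,t)\in I:\nu(t+k)\text{ is even}\}\qquad(k\in\Z).
\]
Sets of the first kind cover $I$ and separate $(u,t)$ from $(u',t)$ when $u\neq u'$. Sets of the second kind separate $(u,t)$ from $(u',t')$ when $t\neq t'$. So on any finite subset of $I$, every singleton is obtained from these sets by intersections and differences. By \eqref{eq:comm}, the gauges $\gamma_S$ generate a dense subgroup of $\Gamma^I$.

By Lemma~\ref{lem:conn}(2), $W_x$ contains every point of $\inp^{-1}[x]$ over $m$. This holds for all regular $m$, so Lemma~\ref{lem:approx} gives $W_x=\inp^{-1}[x]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SFT}]
It remains to make the action generically free. All points of $N$ have the same stabilizer $S$, and $S\sub\{0\}^3\times\Z$ by Lemma~\ref{lem:M}. Thus $S$ acts trivially on $Y_0$, and $A=\Z^4/S$ acts freely. Put $G=A\times F$ and $Y=Y_0\times\partial F$, where $\partial F$ is the space of infinite reduced words, with $A$ acting trivially on it. The group $G$ is infinite and finitely presented.

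The space $\partial F$ is an $F$-SFT: its points correspond to the orientations of the Cayley tree in which every vertex has exactly one outgoing edge. To present $Y$ as a $G$-SFT, write a point of $Y_0$ on each coset of $A$. Require the points on adjacent cosets to be related by the local rule of the corresponding generator of $F$. Add an orientation as above, constant on the cosets. Since $F$ is free, the configurations so defined correspond exactly to the points of $Y$.

The generator $d=\kappa_1$ acts trivially on $Y_0$, and so do its conjugates. These act minimally on $\partial F$. Indeed, given $\eta\in\partial F$, any reduced word has an extension $w$ which does not end in $d^{\pm1}$ and is not a prefix of $\eta$. Then $wd^nw^{-1}\eta$ begins with $w$ for large $n$.

Hence every subshift of $Y$ has the form $W\times\partial F$, and Lemma~\ref{lem:inv} gives $\Op(Y)\cong\Op(X)$. Finally, if $\eta$ is not eventually periodic, its stabilizer in $F$ is trivial, so $(y,\eta)$ is free. Such points are dense in every $W\times\partial F$.
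\end{proof}

\section{Combs and their logics}

We now turn subshifts into tense logics. Graphs in this section are simple and undirected.

\begin{definition}
A \emph{core} is a connected graph $H$ with a map $\ell:H\to\{0,3,6,\dots\}$ such that:
\begin{enumerate}[(i)]
\item $v$ has degree $3$ if $\ell(v)=0$, and degree $2$ otherwise;
\item distinct vertices at distance at most $2$ have different values of $\ell$;
\item some path of three vertices has the values $3,12,9$.
\end{enumerate}
Its \emph{comb} is obtained by subdividing each edge with a \emph{midpoint}, and attaching a pendant path of length $\ell(v)$, the \emph{tooth}, to each $v$ with $\ell(v)>0$.
\end{definition}

A comb is bipartite. Call the side containing the core vertices \emph{upper} and the other side \emph{lower}. We regard a bipartite graph with named sides as a reflexive frame, in which each lower vertex sees its neighbours. Every comb validates $\mathsf{S4BP}^{2,\omega}_{2,3}$ and $\mathbf{alt}$, and maps t-morphically onto $\C_2$ and $\C_1$.

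\begin{lemma}\label{lem:rigid}
Let $f$ be a t-morphism from a comb onto a frame $Q$ not isomorphic to $\C_1$ or $\C_2$. Then $Q$ is a bipartite graph, and $f$ maps the neighbours of each vertex bijectively onto those of its image. Core vertices with the same image have the same value of $\ell$.
\end{lemma}
\begin{proof}
If $f$ identified an upper and a lower vertex, their image would have no proper successor or predecessor, so $Q\cong\C_1$. Hence $Q$ is a connected bipartite graph, and $f$ maps the neighbours of each vertex onto those of its image. In particular, leaves go to leaves. Also, the image of a path whose inner vertices have degree $2$ turns back only at leaves of $Q$.

Suppose $Q$ is a finite path with vertices $0,\dots,n$, where $n\geq2$. A core vertex $v$ with a tooth then satisfies $f(v)\equiv\pm\ell(v)\pmod n$. Adjacent core vertices $v,w$ satisfy $f(w)\equiv\pm f(v)\pm2\pmod n$. By (iii), $n$ divides one of the numbers $12\pm3\pm2$, namely $7,11,13,17$. It also divides one of $12\pm9\pm2$, namely $1,5,19,23$. This is impossible, so $Q$ is not a finite path.

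A \emph{leg} is a path $q_0\dots q_k$ in $Q$ such that $q_0$ is a leaf and $q_1,\dots,q_{k-1}$ have degree $2$. A leg of positive length is determined by its last edge. Since $Q$ is not a finite path, a vertex of degree at most $2$ ends at most one leg; we call the length of that leg its \emph{height}. For the same reason, the tooth at $v$ maps onto a leg of length $\ell(v)$. Thus, if $v$ has a tooth and $f(v)$ has a height, that height is divisible by $3$.

\medskip\noindent\textbf{Claim.} Let $v$ be a core vertex and $m$ an adjacent midpoint. No leg whose length is a positive multiple of $3$ ends with $f(m),f(v)$.

\smallskip
Suppose $q_0\dots q_k$ is such a leg. The other neighbour $w$ of $m$ maps to $q_{k-2}$, so $\ell(w)=0$. Some midpoint adjacent to $w$ maps to $q_{k-3}$. Its other neighbour $w'$ has a tooth by (ii). But $f(w')$ has height $k-4$ if $k>3$, and height $1$ if $k=3$. Neither is divisible by $3$.\hfill$\dashv$

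\medskip
By the claim, the only leg ending at $f(v)$ whose length is a positive multiple of $3$ is the image of the tooth at $v$. There is none if $\ell(v)=0$. So $f(v)$ determines $\ell(v)$.

By (ii), core vertices at distance $1$ or $2$ in $H$ now have distinct images. Hence $f$ is injective on the neighbours of a midpoint. It also separates two midpoints adjacent to the same core vertex, since otherwise it would identify their other neighbours. By the claim, it separates these midpoints from the first vertex of the tooth. Finally, $f$ is injective on each tooth.
\end{proof}

Fix a group $G$ with generators $s_1,\dots,s_k$, where $k\geq1$, and a finite alphabet $\Sigma$. Let $\Omega$ be a transitive $G$-set coloured by $\Sigma$. For $w\in\Omega$, let $y_w(g)$ be the colour of $gw$, so that $y_{gw}=gy_w$. Given a $G$-subshift $Y$, call $\Omega$ a \emph{$Y$-set} if $y_w\in Y$ for all $w$. For $y\in Y$, the group $G$ coloured by $y$ is a $Y$-set, denoted by $\Omega_y$.

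We associate a core with $\Omega$. Fix a cycle with $2k$ numbered vertices, called \emph{ports}. One arc between consecutive ports has four inner vertices, and the other arcs have two. Take a copy $C_w$ of this cycle for each $w\in\Omega$. For $1\leq i\leq k$, join port $i$ of $C_w$ to port $k+i$ of $C_{s_iw}$ by a path with two inner vertices. The \emph{block} of $w$ consists of $C_w$ and the inner vertices of these $k$ outgoing paths.

Put $\ell=0$ on the ports. The first three vertices of the long arc get $3,12,9$, and the fourth gets a value coding the colour of $w$. Every other position in a block gets a value of its own, independent of $w$. All these codes and values are distinct positive multiples of $3$. Conditions (i)--(iii) hold.

Let $\T(\Omega)$ be the resulting comb; we include midpoints and teeth in their blocks. Let $\T^\bullet(\Omega)$ be the transitive frame obtained by making the core vertices irreflexive. For a nonempty $G$-subshift $Y$, put
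\[
L_Y=\Log\{\T(\Omega_y):y\in Y\},\qquad L^\bullet_Y=\Log\{\T^\bullet(\Omega_y):y\in Y\}.
\]
The coloured $G$-set $\Omega$ can be recovered from either frame, since the lengths of the teeth identify all positions and colours.

\begin{lemma}\label{lem:frames}
Up to isomorphism, the rooted frames of $L_Y$ are $\C_1$, $\C_2$ and the frames $\T(\Omega)$ for $Y$-sets $\Omega$. The rooted frames of $L_Y^\bullet$ are the frames $\T^\bullet(\Omega)$ for $Y$-sets $\Omega$.
\end{lemma}
\begin{proof}
The listed frames are t-morphic images of the defining frames; for $\Omega$, use the map $g\mapsto gw$ from $\Omega_{y_w}$.

Conversely, let $\F\models L_Y$ be rooted and $v\in\F$. For each $n$ we have $\neg\mathcal J^n(\F,v)\notin L_Y$. By Fact~\ref{fact}(2), there is an $n$-t-morphism $f_n$ at a point $u_n$ of some $\T(\Omega_{y_n})$, with $y_n\in Y$ and $f_n(u_n)=v$. After translating $y_n$, we may assume that $u_n$ lies in the block of $1$. Pass to a subsequence on which $y_n\to y\in Y$ and $u_n$ is constant. The balls of $\F$ are finite, so a further subsequence of $(f_n)$ converges pointwise. The limit is a t-morphism $f:\T(\Omega_y)\to\F$, and it is onto since $\F$ is rooted.

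Suppose $\F$ is neither $\C_1$ nor $\C_2$, and apply Lemma~\ref{lem:rigid}. The map $f$ preserves degrees, so it keeps core vertices, midpoints and the remaining tooth vertices apart. If it identifies two core vertices, then it identifies their teeth, their equally labelled neighbours in the core, and the intervening midpoints. Any identification of other vertices propagates to the corresponding core vertices. The position of a core vertex in its block is determined by its label or, for a port, by the labels of its neighbours.

Write $w\sim w'$ if $f$ identifies the vertices labelled $3$ in the blocks of $w$ and $w'$. By the preceding paragraph, $f$ identifies two vertices exactly when they occupy the same position in equivalent blocks. Moreover, $\sim$ preserves colours and is invariant under each $s_i^{\pm1}$. Hence $\Omega_y/{\sim}$ is a $Y$-set and $\F\cong\T(\Omega_y/{\sim})$.

For $L_Y^\bullet$, we obtain in the same way a surjective t-morphism $f:\T^\bullet(\Omega_y)\to\F$. It is also a t-morphism between the reflexive closures. It cannot identify a core vertex, which has no successor, with a reflexive upper vertex of a tooth. So the reflexive closure of $\F$ is neither $\C_1$ nor $\C_2$, and the argument above applies. The irreflexive points of $\F$ are exactly the images of core vertices, so $\F\cong\T^\bullet(\Omega_y/{\sim})$.
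\end{proof}

\begin{theorem}\label{thm:logic}
Let $Y$ be a nonempty generically free $G$-subshift.
\begin{enumerate}[(1)]
\item $\NExt(L_Y^\bullet)\cong\Op(Y)\cong[L_Y,\Log(\C_2)]$. The only other extensions of $L_Y$ are $\Log(\C_1)$ and the inconsistent logic.
\item If $G$ is finitely presented and $Y$ is of finite type, then $L_Y$ and $L_Y^\bullet$ are finitely axiomatizable.
\end{enumerate}
\end{theorem}
\begin{proof}
We treat $L_Y$. The proof for $L_Y^\bullet$ is the same, with $\C_1$ and $\C_2$ omitted.

For (1), let $L\supseteq L_Y$ and put $Z(L)=\{y\in Y:\T(\Omega_y)\models L\}$. This set is invariant. It is closed because the refutation of a formula depends only on a finite ball.

We claim that if $\Omega$ is a $Y$-set and $\T(\Omega)\models L$, then $\Omega$ is a $Z(L)$-set. Let $z$ be a free point in the closure of $\{y_w:w\in\Omega\}$, say $z=\lim y_{w_n}$. For each $g\neq1$ we have $gw_n\neq w_n$ for all large $n$, since otherwise $gz=z$. Therefore every finite ball of $\T(\Omega_z)$ is isomorphic to a ball of the same radius in $\T(\Omega)$, and $z\in Z(L)$. Free points are dense in that closure, so the claim follows.

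By Fact~\ref{fact}(1), $L$ is Kripke complete. If $Z(L)\neq\varnothing$, the claim and Lemma~\ref{lem:frames} show that $L$ and $L_{Z(L)}$ have the same rooted frames, so they are equal. If $Z(L)=\varnothing$, then $L$ is $\Log(\C_2)$, $\Log(\C_1)$ or inconsistent. Lemma~\ref{lem:frames} also gives $Z(L_{Y'})=Y'$ for every nonempty subshift $Y'\sub Y$. Hence $L\mapsto Y\setminus Z(L)$ is an isomorphism from $[L_Y,\Log(\C_2)]$ onto $\Op(Y)$.

For (2), Lemma~\ref{lem:frames} shows that the class of all frames of $L_Y$ is defined by a single first-order sentence. It says that each point lies in a component $\C_1$ or $\C_2$ or in a correctly formed block, that the joining paths define permutations $s_1,\dots,s_k$ of the blocks, that the finitely many relators of $G$ act trivially, and that none of the finitely many forbidden patterns occurs.

On frames for $\mathbf{alt}$, the validity of any given formula is a first-order condition, since there are only finitely many isomorphism types of balls of each radius. By compactness, some $\phi\in L_Y$ is such that $\mathbf{alt}\wedge\phi$ has the same frames as $L_Y$. By Fact~\ref{fact}(1), $L_Y=\mathsf K_t\oplus(\mathbf{alt}\wedge\phi)$.
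\end{proof}

\section{The characterization theorems and their consequences}

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
In each version, (3)$\Rightarrow$(2)$\Rightarrow$(5) is immediate, and (5)$\Rightarrow$(1) is Lemma~\ref{lem:CD}. The tabular logic $\Log(\C_2)$ is finitely axiomatizable and contains $\mathbf{bz}_1$, so (4)$\Rightarrow$(1) follows from Lemma~\ref{lem:interval}.

Assume (1). If $D$ is trivial, take the inconsistent logic in (3) and $\Log(\C_2)$ in (4). Otherwise, Theorem~\ref{thm:shift} gives a $\Z$-subshift $Y$ with only free points and $\Op(Y)\cong D$. If $D$ is effectively admissible, Theorem~\ref{thm:SFT} lets us replace $Y$ by a generically free SFT over a finitely presented group. By Theorem~\ref{thm:logic} and Fact~\ref{fact}(1), $L_Y^\bullet$ satisfies (3) and $L_Y$ satisfies (4). In the effective case both are finitely axiomatizable.
\end{proof}

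For example, $\NExt(\mathsf K)$ and the lattice of superintuitionistic logics are each isomorphic to $\NExt(L)$ for a finitely axiomatizable $L\supseteq\mathsf{K4}_t$ with no Kripke incomplete extension.

The construction also prescribes the pretabular extensions. Write $D+n$ for $D$ with an $n$-element chain added on top.

\begin{corollary}\label{cor:ptab}
For every admissible $D$ there is $L\supseteq\mathsf{S4BP}^{2,\omega}_{2,3}$ with $\NExt(L)\cong D+2$ whose pretabular extensions correspond to the coatoms of $D$. Each of them is an immediate predecessor of $\Log(\C_2)$ and lacks the finite model property. If $D$ is effectively admissible, then $L$ can be chosen finitely axiomatizable.
\end{corollary}
\begin{proof}
Take the logic constructed for (4). A generically free subshift over an infinite group has no finite orbit. By Lemma~\ref{lem:frames}, the only finite rooted frames of $L$ are $\C_1$ and $\C_2$. The assertions follow from Theorem~\ref{thm:logic}.
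\end{proof}

Taking for $D$ the ideal lattice of the countable atomless Boolean algebra gives continuum many such pretabular logics. This is the behaviour that Chen \cite[Section 8]{Chen} conjectured for the logics of umbrellas, obtained here with different frames. Taking the two-element lattice gives a finitely axiomatizable pretabular logic without the finite model property.

Let $\mathsf{Grz}_t$ be $\mathsf{S4}_t$ with the Grzegorczyk axiom for both modalities.

\begin{corollary}
\begin{enumerate}[(1)]
\item The lattices $\NExt(L)$ with $L\supseteq\mathsf{Grz}_t$ and at least three elements are exactly the lattices $D+2$ with $D$ admissible. The same holds for the lattices of extensions of logics containing bi-intuitionistic logic.
\item The lattices $\NExt(L)$ with $L$ unimodal and exactly one coatom are exactly the lattices $D+1$ with $D$ admissible.
\end{enumerate}
Both statements also hold for finitely axiomatizable logics and effectively admissible $D$.
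\end{corollary}
\begin{proof}
For (1), combs validate $\mathsf{Grz}_t$, and $\mathsf{Grz}_t\oplus\mathsf{S5}_t=\Log(\C_1)$. So the first assertion follows from Fact~\ref{fact}(3), Lemma~\ref{lem:interval} and the logics of Corollary~\ref{cor:ptab}. By Wolter \cite{Wol}, the lattice of extensions of bi-intuitionistic logic is isomorphic to $\NExt(\mathsf{Grz}_t)$.

For (2), the coatom is the logic of a one-point frame by Makinson's theorem \cite{Mak}, so Lemma~\ref{lem:interval} applies. Conversely, Thomason's simulation, in the form of Kracht and Wolter \cite{KW}, is an isomorphism from the lattice of bimodal logics onto the lattice of consistent extensions of a finitely axiomatizable unimodal logic. Apply it to a tense logic whose lattice is $D$.

Both quoted isomorphisms preserve compact elements, and hence finite axiomatizability.
\end{proof}

\begin{corollary}
There is a finitely axiomatizable tense logic whose extensions form a chain of cardinality $2^{\aleph_0}$.
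\end{corollary}
\begin{proof}
The ideal lattice of $\mathbb Q\cap[0,1]$ is effectively admissible.
\end{proof}

Jackson and Lee \cite[Question 6.4(i)]{JL} asked whether a variety with uncountably many subvarieties must admit an infinite independent system of identities. A counterexample in an infinite language is given in \cite{ABT}, where the case of finite languages is left open. The last corollary gives a finitely based counterexample in a finite language. It does not settle the case of monoids.

\section{Conclusions}

We have characterized the lattices of extensions of tense logics, with and without the requirement of finite axiomatizability. The lattices realized above $\mathsf{K4}_t$ already include those of all congruence-distributive varieties of finite type. Above $\mathsf{S4}_t$, all of them appear directly below $\Log(\C_2)$, at depth $2$, forth-width $2$ and back-width $3$.

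Some questions are not settled by our results. For $L\supseteq\mathsf{S4}_t$, we have described $\NExt(L)$ apart from the chain of its extensions containing $\mathsf{S5}_t$, but not the ways in which this chain can be attached. For unimodal logics, we have not treated lattices with two coatoms. Finally, our frames have infinite z-degree. If $\mathbf{bz}_n\in L$, then the compact elements of $\NExt(L)$ are closed under all binary meets, and it would be interesting to know whether every countable bounded distributive lattice arises in this way.

\end{document}
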